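\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\def\pr{\textup{P}}
\def\ex{\textup{E}}
\def\eps{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Local maxima of NK landscapes]{On local maxima of random NK landscapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Kauffman's NK model the fitness of a binary word of length $N$ is a sum of $N$ independent random terms, each determined by $k$ cyclically consecutive letters. Let $p$ be the probability that a given word is a local maximum. Limic and Pemantle proved that, as $k$ and $N/k$ grow, $-\log p$ lies between $1+o(1)$ and $3+o(1)$ times $(N/k)\log k$, whatever the distribution of the terms. They conjectured that $3$ can be replaced by $1$, and that $p$ is smallest in the fat-tail limit. We prove the first conjecture and disprove the second. For Gaussian terms,
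$-(k/N)\log p=\log k+(c+o(1))(\log k)^{1/3}$ with $c=\frac32(2\pi^2/3)^{1/3}$. For $N\ge k\log k$, the second-order term is $O(\log\log k)$ for the fat tail and $(\log k)^{1/2+o(1)}$ for the worst distribution. Finally, if $k\ge(1+\eps)\log_2N$, the number of local maxima is asymptotic, in probability, to its expected value.
\end{abstract}
\maketitle

\section{Introduction and main results}

An instance of the NK model consists of two integers $N\ge k\ge 2$ and a table of real numbers $Y(j;\sigma)$, $j\in\mathbb Z_N$, $\sigma\in\{0,1\}^k$. (The traditional parameter is $K=k-1$.) A genome is a word $\eta\in\{0,1\}^{\mathbb Z_N}$, its positions are called loci, and its fitness is
\[
f(\eta)=\sum_{j\in\mathbb Z_N}Y(j;\eta_j,\dots,\eta_{j+k-1}).
\]
A genome is a local maximum if flipping any single locus lowers the fitness. Thus a local maximum is a state in which evolution by favorable point mutations stops, and the number $Z$ of such states measures how rugged the landscape is.

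Suppose the entries of the table are independent, with a common continuous distribution $F$. Then every genome is a local maximum with the same probability $p_F=p_F(N,k)$, and $\ex[Z]=2^Np_F$.

The model goes back to Kauffman and Levin \cite{KauLev} and Kauffman and Weinberger \cite{KauWei}. Weinberger \cite{Wei} argued heuristically that for large $k$ the probability $p_F$ is roughly $k^{-N/k}$. Evans and Steinsaltz \cite{EvaSte} and Durrett and Limic \cite{DurLim} studied the exponential rate of $p_F$ for fixed $k$, which does depend on $F$. To describe the case of large $k$, put
\[
L:=\log k,\qquad \alpha:=N/k,\qquad R_F:=-\alpha^{-1}\log p_F-L,
\]
so that $R_F$ is the correction to Weinberger's exponent. Limic and Pemantle \cite{LimPem} proved that for Gaussian $F$ the correction lies between $-O(\log L)$ and $O(L^{1/2})$. For a general $F$ they obtained, as $k,\alpha\to\infty$,
\begin{equation}\label{LP}
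-(3+o(1))\,\alpha L\le\log p_F\le-(1+o(1))\,\alpha L,
\end{equation}
and a version with $\alpha$ rounded when $\alpha$ is bounded. They also introduced the \emph{fat-tail} probability $p_{\rm fat}$. Here, when two neighboring genomes are compared, each of the two sums of $k$ terms in which they differ is replaced by its largest term. For the fat tail and for the Cauchy distribution they replaced $3$ by $1$ in \eqref{LP}. They conjectured that
\begin{enumerate}
\item[(A)] $3$ can be replaced by $1$ for every $F$;
\item[(B)] for all $N$ and $k$, $\inf_Fp_F=p_{\rm fat}$.
\end{enumerate}
By their fat-tail bound, (B) would imply (A). Later work, surveyed and extended by Hwang, Schmiegelt, Ferretti and Krug \cite{Hwa}, compares different patterns of interaction between the loci. To our knowledge, neither conjecture has been decided.

We will show that (A) is true. For all large $k$, all $N\ge k$ and all $F$,
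\begin{equation}\label{main1}
\exp\Bigl(-r\bigl(L+O(\sqrt{L\log L})\bigr)\Bigr)\le p_F\le(k+1)^{-\alpha},
\end{equation}
where the implied constant is absolute, and
\begin{equation}\label{dr}
r:=\Bigl\lceil\frac N{k-d}\Bigr\rceil,\qquad d:=\Bigl\lfloor\frac kL\Bigr\rfloor .
\end{equation}
Since $r=\lceil(1+O(1/L))\alpha\rceil$, this covers bounded $\alpha$ too. No moment or tail condition is imposed, and $F$ may depend on $N$ and $k$.

Conjecture (B), on the other hand, is false, and the Gaussian distribution is a counterexample. We will prove that, as $k,\alpha\to\infty$,
\begin{equation}\label{main2}
R_{\rm Gauss}\sim\frac32\Bigl(\frac{2\pi^2}3\Bigr)^{1/3}L^{1/3}\approx2.81\,L^{1/3},
\end{equation}
whereas the fat-tail correction is at most $\log L+O(1)$ for $\alpha\ge L$. The Gaussian distribution is not extremal either: for $\alpha\ge L$, with absolute constants $c,C>0$,
\begin{equation}\label{main3}
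c\sqrt L\le\sup_FR_F\le C\sqrt{L\log L}.
\end{equation}

Finally, we will show that $Z/\ex[Z]\to1$ in probability, uniformly in $F$, if $k\ge(1+\eps)\log_2N$. In that range the estimates above describe the likely number of local maxima. We do not prove concentration for smaller $k$, and we leave open the factor $\sqrt{\log L}$ in \eqref{main3}.

Our plan is the one that Pittel \cite{Pit}, building on Knuth \cite{Knu}, used for random stable partitions. One conditions on the scores of the candidate solution, which makes the possible deviations independent and turns the probability into the integral of a product. One then bounds the product by the exponential of a simple sum, finds the part of the domain that carries the integral, and treats pairs of solutions in the same way. For the NK model the integral formula itself is already in \cite{Wei}, \cite{EvaSte} and \cite{LimPem}. The new work lies in finding the dominant region. For a general $F$ it combines an exponentially tilted bulk with a few very large terms at nearly periodic positions. For Gaussian $F$ it is described by non-colliding Brownian motions under pressure.

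\section{Integral formulas for the probabilities of local maximality}

We call the indices $j$ of the summands \emph{sites}, and a set of $k$ cyclically consecutive sites a \emph{window}. Let $Y_j$, $j\in\mathbb Z_N$, be independent with distribution $F$, and let
\[
S_i:=Y_{i-k+1}+\dots+Y_i
\]
be the window sums. Their common distribution function $G$ is continuous. For $I\subseteq\mathbb Z_N$, let $p(I)$ be the probability that a given genome is fitter than each neighbor obtained by flipping a locus in $I$. So $p_F=p(\mathbb Z_N)$.

\begin{Lemma}\label{formula}
We have
\begin{equation}\label{int}
p(I)=\idotsint\prod_{i\in I}G(y_{i-k+1}+\dots+y_i)\prod_jdF(y_j)=\ex\prod_{i\in I}G(S_i).
\end{equation}
Consequently $p(I\cup J)\ge p(I)p(J)$ for all $I$ and $J$.
\end{Lemma}

\begin{proof}
Let $Y_j$ be the $j$-th summand of the given genome. Flipping the locus $i$ replaces $Y_{i-k+1},\dots,Y_i$ by $k$ other entries of the table, and different loci bring in disjoint sets of entries. Given the $Y_j$, the comparisons are therefore independent, and the $i$-th one is won with probability $G(S_i)$. This proves \eqref{int}. The factors $G(S_i)\le1$ are increasing functions of the $Y_j$. By Harris's inequality \cite{Har}, bounded increasing functions of independent variables are non-negatively correlated, and the second claim follows.
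\end{proof}

In the same way, with independent $[0,1]$-uniform $Y_j$,
\begin{equation}\label{fat}
p_{\rm fat}=\ex\prod_{i\in\mathbb Z_N}\max(Y_{i-k+1},\dots,Y_i)^k.
\end{equation}

Turn to pairs of genomes $\eta,\eta'$. Call a stretch of $k$ consecutive loci \emph{close} if $\eta$ and $\eta'$ differ in at most two of its loci. Let $A=A(\eta,\eta')$ be the union of the close stretches.

\begin{Lemma}\label{pairs}
$\pr(\eta\text{ and }\eta'\text{ are both local maxima})\le p_F^2/p(A)$.
\end{Lemma}

\begin{proof}
The comparisons for $\eta$ use only those entries $Y(j;\sigma)$ in which $\sigma$ is within Hamming distance $1$ of $(\eta_j,\dots,\eta_{j+k-1})$, and likewise for $\eta'$. So an entry is used by both genomes only if its stretch is close. Hence the comparisons for $\eta'$ at the loci outside $A$ are independent of all comparisons for $\eta$. The probability in question is thus at most $p_F\,p(A^c)$, and $p(A^c)p(A)\le p_F$ by Lemma \ref{formula}.
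\end{proof}

\section{Estimation tools}

From now on $k$ exceeds a large absolute constant, and the implied constants are absolute unless stated otherwise.

We will use Finner's form of H\"older's inequality \cite{Fin}. If $f_i\ge0$ are functions of independent random variables, and each variable is an argument of at most $b$ of the functions, then
\begin{equation}\label{Finner}
\ex\prod_if_i\le\prod_i\bigl(\ex f_i^{\,b}\bigr)^{1/b}.
\end{equation}

\begin{Lemma}\label{arcs}
With $d$ and $r$ as in \eqref{dr}, there are $r$ disjoint arcs of $d$ sites each, such that every window contains one of the arcs and meets at most four of them.
\end{Lemma}

\begin{proof}
Start the arcs at the sites $\lfloor iN/r\rfloor$, $0\le i<r$. Consecutive starting points are at most $k-d$ apart. Since $r\le 2N/(k-d)$, they are at least $0.45k$ apart.
\end{proof}

\begin{Lemma}\label{ball}
Let $W_j$ be a random walk, $W_0=0$, whose independent, identically distributed steps have mean $0$, variance $\sigma^2$ and absolute value at most $H/10$. Then
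\[
\pr\Bigl(\max_{j\le n}|W_j|<H\Bigr)\ge(1-9\sigma^2/H^2)^n.
\]
\end{Lemma}

\begin{proof}
We may take $H=1$. The function $\beta(x)=\max(1-x^2,0)^3$ is twice continuously differentiable, $\beta''\ge-6$, and $\beta''(x)\ge0$ for $|x|\ge0.45$. If $|x|\ge0.55$, then $\ex\beta(x+W_1)\ge\beta(x)$ by Jensen's inequality. If $|x|<0.55$, then $\beta(x)>1/3$, and by Taylor's formula
\[
\ex\beta(x+W_1)\ge\beta(x)-3\sigma^2\ge(1-9\sigma^2)\beta(x).
\]
As $\beta$ vanishes outside $(-1,1)$, induction on $n$ gives
$\ex[\beta(W_n);\max_{j\le n}|W_j|<1]\ge(1-9\sigma^2)^n$. Finally, $\beta\le1$.
\end{proof}

The next lemma says that raising \emph{all} window sums costs little more than raising the sums over $\alpha$ disjoint windows, provided that the likelihood ratio is not too large. Set
\[
z:=\bigl\lceil\sqrt{L\log L}\,\bigr\rceil,\qquad \omega(s):=se^s-e^s+1\ge0 .
\]

\begin{Lemma}\label{tilt}
Let $\xi\le2z$ be a random variable with $\ex e^\xi=1$. Suppose that $D:=\ex[\xi e^\xi]$ satisfies $kD=h+100z\le2L$, where $h\ge0$. Place $n\le N$ independent copies of $\xi$ on a cycle. With probability at least $\exp(-\alpha(h+O(z)))$, every run of at least $k-L^2$ consecutive copies has sum at least $h$.
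\end{Lemma}

\begin{proof}
Notice that $D=\ex\,\omega(\xi)$. Let $\nu$ be the probability measure with density $e^\xi$; the $\nu$-mean of $\xi$ is $D$. The ratio $s^2e^s/\omega(s)$ is continuous, tends to $0$ as $s\to-\infty$, and is asymptotic to $s$ as $s\to\infty$. Hence $\ex_\nu\xi^2=O(zD)$. Since $\omega(s)\ge1/2$ for $s<-z$, we have $\pr(\xi<-z)\le2D$, and so
\[
\nu(\xi<-z)\le2e^{-z}D,\qquad \ex_\nu[\,|\xi|;\,\xi<-z]\le2ze^{-z}D.
\]
Let $\tilde\nu$ be $\nu$ conditioned on $\xi\ge-z$. By these bounds, the mean $\mu$ and the variance $\sigma^2$ of $\xi$ under $\tilde\nu$ satisfy
\[
D\le\mu\le D+1/k,\qquad\sigma^2=O(zL/k).
\]
Also $|\xi-\mu|\le3z$ under $\tilde\nu$, and $\nu(\xi\ge-z)^n\ge e^{-\alpha}$.

Let $\mathcal B$ be the event that all $n$ copies are at least $-z$ and all partial sums of the $\xi_j-\mu$ are less than $30z$ in absolute value. By Lemma \ref{ball} and $L\le z^2$, the $\nu^{\otimes n}$-probability of $\mathcal B$ is at least $e^{-O(\alpha z)}$. On $\mathcal B$ we have $\sum_j\xi_j\le N\mu+30z$. Returning to the original measure,
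\[
\pr(\mathcal B)\ge\exp\bigl(-N\mu-30z-O(\alpha z)\bigr)\ge\exp\bigl(-\alpha(h+O(z))\bigr).
\]
The centered sum over a cyclic run is a signed sum of at most three partial sums. So on $\mathcal B$ each run in question has sum at least $(k-L^2)D-90z\ge h$.
\end{proof}

For the Gaussian case we need classical facts about $n$ non-colliding Brownian motions in an interval; cf.\ Karlin and McGregor \cite{KarMcG}. The Dirichlet eigenfunctions of $-\frac12\Delta$ in the simplex $\{0<x_1<\dots<x_n<w\}$ are the determinants $\det[\sin(\pi j_ax_b/w)]$, $1\le j_1<\dots<j_n$. So the least eigenvalue is
\begin{equation}\label{En}
E_n(w)=\frac{\pi^2}{2w^2}\sum_{j=1}^nj^2\ge\frac{\pi^2n^3}{6w^2}.
\end{equation}
Let $q_\tau(x,y)$ be the transition density of Brownian motion killed on leaving the simplex. By the eigenfunction expansion, for $x,y$ in a compact subset of the simplex and all large $\tau$,
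\begin{equation}\label{kernel}
q_\tau(x,y)\ge c\,e^{-\tau E_n(w)},
\end{equation}
where $c>0$ depends only on $n$, $w$ and the subset. Introduce
\[
\kappa:=\min_{\delta>0}\Bigl(\delta+\frac{\pi^2}{6\delta^2}\Bigr)=\frac32\Bigl(\frac{\pi^2}3\Bigr)^{1/3},
\qquad V_\lambda(g):=\max(g,-\lambda g).
\]

\begin{Lemma}\label{spectrum}
Let $n\ge3$ and $a>0$. If $\lambda$ is large enough in terms of $n$ and $a$, then for every $t>0$ the spectrum of
\[
\mathcal H_t:=-\tfrac12\Delta+t\sum_{i=1}^{n-1}V_\lambda(x_{i+1}-x_i)
\]
on square-integrable functions on $\mathbb R^n$ lies above $t^{2/3}\bigl((n-2)\kappa-2an\bigr)$.
\end{Lemma}

\begin{proof}
The substitution $x\to t^{-1/3}x$ reduces the claim to $t=1$. We use the standard localization formula, see \cite{CFKS}. Let $\gamma(x)=\min_i(x_{i+1}-x_i)$. Let $\vartheta$ equal $0$ for $\gamma\ge-a$ and $\pi/2$ for $\gamma\le-2a$, and let it be linear in $\gamma$ in between. For a smooth, compactly supported $\Psi$, put $\Psi_1=\Psi\cos\vartheta$ and $\Psi_2=\Psi\sin\vartheta$. Then
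\[
|\nabla\Psi|^2=|\nabla\Psi_1|^2+|\nabla\Psi_2|^2-|\nabla\vartheta|^2\Psi^2,
\qquad|\nabla\vartheta|^2\le\frac{\pi^2}{2a^2}\,\mathbf 1\{\gamma<-a\}.
\]
The potential is at least $\max(x_n-x_1,0)+\lambda a\,\mathbf 1\{\gamma<-a\}$. So, if $\lambda a\ge\pi^2/(4a^2)+n\kappa$,
\[
\langle\Psi,\mathcal H_1\Psi\rangle\ge\int\Bigl(\tfrac12|\nabla\Psi_1|^2+(x_n-x_1)\Psi_1^2\Bigr)+n\kappa\int\Psi_2^2.
\]
In the variables $y_i=x_i+2ai$, the function $\Psi_1$ vanishes unless $y_1<\dots<y_n$. Fix $y_1$ and $y_n$, set $w=y_n-y_1$, and apply \eqref{En} to the other $n-2$ variables. Since $x_n-x_1\ge w-2an$ and
\[
\frac{\pi^2(n-2)^3}{6w^2}+w\ge(n-2)\kappa,
\]
the first integral is at least $((n-2)\kappa-2an)\int\Psi_1^2$. It remains to recall that $\Psi_1^2+\Psi_2^2=\Psi^2$.
\end{proof}

\section{Estimates of $\ex[Z]$ and the two conjectures}

\subsection{The upper bound for $p_F$, and the fat tail}

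\begin{Lemma}\label{upper}
For every $F$, $p_F\le(k+1)^{-\alpha}$. In particular $R_F>0$.
\end{Lemma}

\begin{proof}
Each $Y_j$ enters $k$ of the sums $S_i$, and $G(S_i)$ is uniform on $[0,1]$. By \eqref{int} and \eqref{Finner}, $p_F\le(\ex\, G(S_1)^k)^{N/k}=(k+1)^{-N/k}$.
\end{proof}

\noindent{\bf Note.} When $k$ divides $N$, this bound is the exact probability in the block model of Perelson and Macken \cite{PerMac}, where the loci interact only within disjoint blocks of size $k$.

\begin{Lemma}\label{fatbound}
If $\alpha\ge L$, then $-\alpha^{-1}\log p_{\rm fat}\le L+\log L+O(1)$.
\end{Lemma}

\begin{proof}
Restrict \eqref{fat} to the event that each arc in Lemma \ref{arcs} contains a value above $1-k^{-2}$. This event has probability at least $(d/(2k^2))^r$, and on it the product is at least $(1-k^{-2})^{kN}\ge e^{-2\alpha}$. Finally, $r\le\alpha(1+3/L)$ for $\alpha\ge L$.
\end{proof}

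\subsection{A lower bound for $p_F$, uniform in $F$}

We will find a level $T$ with $G(T)\ge1-1/k$, such that all $N$ window sums reach $T$ with a probability not much below $k^{-r}$. As in the Fuk--Nagaev inequalities \cite{FukNag}, we treat the very large terms separately from the rest. We do not need to know how a large sum typically arises for the given $F$. It is enough to list the ways of spending a fixed budget of improbability, and to take the one that yields the highest level.

{\bf Step 1.} Write $Y=Q(U)$, where $U$ is uniform on $(0,1)$ and $Q(u)=F^{-1}(1-u)$ is decreasing. For an integer $c\ge z$ put
\[
u_c:=e^{-c}/k,\qquad y_c:=Q(u_c).
\]
Call a term a \emph{giant of price $c$} if $c>z$ and $u_c<U\le u_{c-1}$. Such a term is at most $y_c$, and it occurs with probability at most $e^{1-c}/k$.

Let $X$ be distributed as $\min(Y,y_z)$ conditioned on $U>u_{z+1}$. Its largest value $y_z$ is an atom, of mass $\rho\in[u_z/2,u_z]$. For $\theta\ge0$ put
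\[
\psi(\theta):=\log\ex e^{\theta X},\qquad D(\theta):=\ex\,\omega\bigl(\theta X-\psi(\theta)\bigr).
\]
We have $e^{\theta X-\psi(\theta)}\le1/\rho$. By bounded convergence $D$ is continuous, $D(0)=0$, and $D(\theta)\to\log(1/\rho)>L$ as $\theta\to\infty$.

Our budget is $M:=\lceil L+5\sqrt L\rceil$. For each integer $h\in[1,M]$ choose $\theta_h>0$ with $kD(\theta_h)=h+100z$, which is at most $2L$. Define an increasing affine function on the whole line by
\[
\xi_h(y):=\theta_hy-\psi(\theta_h).
\]
Then $\ex e^{\xi_h(X)}=1$, and so $\xi_h(y_z)\ge0$. Moreover $\rho\,\omega(\xi_h(y_z))\le2L/k$, whence $\omega(\xi_h(y_z))\le4Le^z$. Therefore
\begin{equation}\label{xi}
0\le\xi_h(y_z)\le2z.
\end{equation}
Thus $\xi_h(X)$ meets the conditions of Lemma \ref{tilt}.

A \emph{plan} is a tuple of integers $(h;c_1,\dots,c_m)$ with
\[
m\ge0,\qquad h\ge1,\qquad c_j>z,\qquad h+c_1+\dots+c_m=M.
\]
Its \emph{level} is the number $s$ determined by
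\begin{equation}\label{level}
\theta_hs-k\psi(\theta_h)=h+\sum_{j=1}^m\xi_h(y_{c_j}).
\end{equation}
So a sum of $k$ terms reaches this level exactly when the $\xi_h$-values of the terms add up to at least the right side of \eqref{level}. There are finitely many plans. Let $T$ be the highest of their levels.

{\bf Step 2.} A fresh sum is unlikely to reach $T$.

\begin{Lemma}\label{tail}
$G(T)\ge1-1/k$.
\end{Lemma}

\begin{proof}
Consider $k$ independent terms, and let $\Pi$ be the total price of the giants among them. With $s=1-L^{-1/2}$,
\[
\ex e^{s\Pi}\le\exp\Bigl(\sum_{c\ge1}e^{1-c/\sqrt L}\Bigr)\le e^{e\sqrt L}.
\]
Hence $\pr(\Pi\ge M)\le\exp(-M+M/\sqrt L+e\sqrt L)\le1/(2k)$.

Now condition on the positions of the giants and on their prices $c_1,\dots,c_m$, listed by position, and suppose that $h:=M-\sum_jc_j\ge1$. If the sum reaches $T$, then it reaches the level of the plan $(h;c_1,\dots,c_m)$. The $j$-th giant is at most $y_{c_j}$, so the $\xi_h$-values of the other terms must add up to at least $h$. These terms are independent, each distributed as $Y$ given $U>u_z$. The law of $X$ is a mixture of that law and the point mass at $y_z$. By \eqref{xi}, it follows that $\ex[e^{\xi_h(Y)}\mid U>u_z]\le1$. By Markov's inequality, the conditional probability of reaching $T$ is at most $e^{-h}$.

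A given list of $m$ prices occurs with probability at most $\exp(m-\sum_jc_j)/m!$. At most $M^m/m!$ such lists have total below $M$. So the sum reaches $T$, with $\Pi<M$, with probability at most
\[
e^{-M}\sum_{m\ge0}\frac{(eM)^m}{(m!)^2}\le e^{-M+2\sqrt{eM}}\le\frac1{2k}.\qedhere
\]
\end{proof}

{\bf Step 3.} We now carry out the best plan in all windows at once.

\begin{Lemma}\label{all}
$\pr(S_i\ge T\text{ for all }i\in\mathbb Z_N)\ge\exp(-r(L+O(z)))$.
\end{Lemma}

\begin{proof}
Let $(h;c_1,\dots,c_m)$ be a plan of level $T$. Then $m\le2L/z\le L$. Inside each of the $r$ arcs of Lemma \ref{arcs}, fix $m$ disjoint sub-arcs of $\ell:=\lfloor d/L\rfloor$ sites, numbered $1,\dots,m$. A \emph{marking} selects one site in every sub-arc. For a given marking, consider the event that
\begin{enumerate}
\item[(i)] every marked site in a sub-arc number $j$ has $U\le u_{c_j}$;
\item[(ii)] every unmarked site has $U>u_{z+1}$;
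\item[(iii)] in every window, the values $\xi_h(\min(Y,y_z))$ at the unmarked sites add up to at least $h$.
\end{enumerate}
These events are disjoint for the $\ell^{rm}$ markings, because the marked sites are exactly those with $U\le u_{z+1}$.

On such an event each window contains a whole arc, and hence $m$ marked terms that are at least $y_{c_1},\dots,y_{c_m}$ respectively. Any other marked term in the window is at least $y_z$, so its $\xi_h$-value is non-negative by \eqref{xi}. Together with (iii) and \eqref{level}, this shows that the window sum is at least $T$.

Condition (i) has probability $\prod_ju_{c_j}^r$. Condition (ii) is independent of it, and has probability at least $(1-u_{z+1})^N\ge e^{-\alpha}$. Given (i) and (ii), the variables $\min(Y,y_z)$ at the unmarked sites are independent copies of $X$. The unmarked sites of a window form a run of at least $k-4m\ge k-L^2$ of them. So, by Lemma \ref{tilt}, (iii) has conditional probability at least $\exp(-\alpha(h+O(z)))$. Summing over the markings, we get the lower bound
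\[
(\ell/k)^{rm}\exp\Bigl(-r\sum_jc_j-\alpha(h+O(z))\Bigr).
\]
Here $m\log(k/\ell)=O(z^{-1}L\log L)=O(z)$, $\alpha\le r$, and $h+\sum_jc_j=M=L+O(z)$.
\end{proof}

By \eqref{int} and Lemma \ref{tail}, $p_F$ is at least $(1-1/k)^N\ge e^{-2\alpha}$ times the probability in Lemma \ref{all}. With Lemma \ref{upper}, this gives \eqref{main1} and Conjecture (A).

\begin{Theorem}\label{universal}
For all large $k$, all $N\ge k$ and all continuous $F$,
\[
\exp\Bigl(-r\bigl(L+O(\sqrt{L\log L})\bigr)\Bigr)\le p_F\le(k+1)^{-N/k}.
\]
In particular, $\log p_F\sim-(N/k)\log k$ uniformly in $F$ as $k,N/k\to\infty$, and $R_F=O(\sqrt{L\log L})$ for $\alpha\ge L$.
\end{Theorem}

\subsection{A nearly extremal distribution}

The error term in Theorem \ref{universal} cannot be improved by much. The following result completes the proof of \eqref{main3}.

\begin{Theorem}\label{worst}
There is an absolute constant $c>0$ such that, for every large $k$, some continuous $F$ has $R_F\ge c\sqrt L$ for all $N\ge2k$.
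\end{Theorem}

\begin{proof}
Let $m=\lceil\sqrt L\rceil$ and $q'=m/k$. Choose $q\in(0,q')$ so that
\[
D:=q'\log\frac{q'}q+(1-q')\log\frac{1-q'}{1-q}=\frac{L-3\log L}k .
\]
Put $\zeta:=\log\frac{q'(1-q)}{q(1-q')}$. Since $kD=m\zeta+O(m)$, we have $\zeta\sim\sqrt L$.

Let $Y=B+U/(2k)$, where $B$ is Bernoulli$(q)$ and $U$ is an independent $[0,1]$-uniform. Of two sums of $k$ terms, the one with more $B$'s equal to $1$ is the larger. Let $n_i$ be the number of such $B$'s in the $i$-th window. We have
\[
\pr(\text{Bin}(k,q)=m)=e^{-kD}\,\pr(\text{Bin}(k,q')=m)\ge L^2/k,
\]
as the last probability is of order $m^{-1/2}$. So $G(S_i)\le e^{-L^2/k}$ whenever $n_i<m$.

Let $\ex'$ refer to Bernoulli$(q')$ variables $B_j$. The original measure has density $\exp(-ND-\zeta\sum_j(B_j-q'))$ relative to the new one, and $\sum_j(B_j-q')=k^{-1}\sum_i(n_i-m)$. Using \eqref{int} and $L^2\ge\zeta(m+1)$, we obtain
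\begin{equation}\label{bern}
\begin{aligned}
p_F&\le e^{-ND}\,\ex'\exp\Bigl(-\frac1k\sum_i\bigl[\zeta(n_i-m)+L^2\mathbf 1\{n_i<m\}\bigr]\Bigr)\\
&\le e^{-ND}\,\ex'\exp\Bigl(-\frac\zeta k\,|\{i:n_i\ne m\}|\Bigr).
\end{aligned}
\end{equation}

Take $\lfloor\alpha/2\rfloor$ disjoint runs of $2k$ sites. In one run, with the sites numbered $1,\dots,2k$, we have $n_{k+s}-n_{k+s-1}=B_{k+s}-B_s$ for $1\le s\le k$. Choose $m$ disjoint intervals of values of $s$, each of length $3v$, where $v=\lfloor k/(3m)\rfloor$. Call an interval \emph{broken} if exactly one of its $6v$ variables $B_s$, $B_{k+s}$ equals $1$, and the corresponding $s$ lies in its middle third. All intervals in all runs are broken independently, each with probability
\[
2vq'(1-q')^{6v-1}\to\tfrac23e^{-2}.
\]
In a broken interval $n_{k+s}$ is constant on the first third and on the last third, with two different values. So at least $v$ of its windows have $n_i\neq m$. Since $\zeta v/k\to1/3$, the last expectation in \eqref{bern} is at most $\exp(-c'm\lfloor\alpha/2\rfloor)$ for an absolute $c'>0$. As $ND=\alpha(L-3\log L)$, the claim follows.
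\end{proof}

\subsection{Sharp estimate of $p_F$ for Gaussian terms}

\begin{Theorem}\label{gauss}
If $F$ is Gaussian, then, as $k\to\infty$ and $N/k\to\infty$,
\[
-\frac kN\log p_F=\log k+\Bigl(\frac32\Bigl(\frac{2\pi^2}3\Bigr)^{1/3}+o(1)\Bigr)(\log k)^{1/3}.
\]
\end{Theorem}

\begin{proof}
We may assume that $F=\Phi$, the standard normal distribution, with density $\varphi$. Then $G(s)=\Phi(s/\sqrt k)$. Define $t$ by $k(1-\Phi(t))=\log L$, so that $t^2/2=L+O(\log L)$. It suffices to prove that
\begin{equation}\label{goal}
-\alpha^{-1}\log p_F=t^2/2+(\kappa+o(1))t^{2/3}.
\end{equation}
In both directions we cut a Brownian path into unit pieces and regard them as separate particles, a device of Shepp \cite{She}. The integer $n\ge3$ below is fixed, and it tends to infinity only at the end.

{\bf (1)} \emph{The upper bound for $p_F$.} Shift every $Y_j$ by $t/\sqrt k$ in \eqref{int}. Let $g_i=S_i/\sqrt k$, and use the identity $\sum_jY_j=k^{-1/2}\sum_ig_i$. We get the exact formula
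\begin{equation}\label{shift}
p_F=e^{-\alpha t^2/2}\,\ex\exp\Bigl(-\frac1k\sum_i\bigl[tg_i-k\log\Phi(t+g_i)\bigr]\Bigr).
\end{equation}
The function $g\mapsto-k\log\Phi(t+g)$ is positive and convex. Its slope at $0$ is at most $-k\varphi(t)\le-t\log L$. So for each fixed $\lambda$ and large $k$, the bracket in \eqref{shift} is at least $tV_\lambda(g_i)\ge0$. Fix $a>0$ and $\eps\in(0,1/3)$, and take $\lambda\ge1$ as in Lemma \ref{spectrum}.

Choose $\lfloor\alpha/n\rfloor$ disjoint runs of $nk$ sites, and keep only the windows that lie inside a run. The runs are independent. Representing the terms in a run as the scaled increments of a standard Brownian motion $B$, and writing $g(u)=B(u+1)-B(u)$, we have
\begin{equation}\label{runs}
p_F\le e^{-\alpha t^2/2}J^{\lfloor\alpha/n\rfloor},\qquad
J:=\ex\exp\Bigl(-\frac tk\sum_{i=0}^{(n-1)k}V_\lambda(g(i/k))\Bigr).
\end{equation}
Given the values of $B$ at the multiples of $1/k$, the variable $g(u)$ is the linear interpolation of the $g(i/k)$ plus a centered Gaussian of variance at most $1/k$. The function $V_\lambda$ is convex, non-negative and $\lambda$-Lipschitz. Hence the conditional expectation of $t\int_0^{n-1}V_\lambda(g(u))\,du$ is at most $\frac tk\sum_iV_\lambda(g(i/k))+n\lambda tk^{-1/2}$. By Jensen's inequality, for large $k$,
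\[
J\le2\,\ex\exp\Bigl(-t\int_0^{n-1}V_\lambda(g(u))\,du\Bigr).
\]

Put $x_i(s)=B(i-1+s)$ for $1\le i\le n$ and $s\in[0,1]$. The last integral equals $\int_0^1\sum_{i<n}V_\lambda(x_{i+1}(s)-x_i(s))\,ds$. Given $b_i=B(i)$, the $x_i$ are independent Brownian bridges. Let $P_s(x,y)$ be the kernel of $e^{-s\mathcal H_t}$. By the Feynman--Kac formula (see \cite{Sim}), with $b_0=0$,
\[
J\le2\int_{\mathbb R^n}P_1\bigl((b_0,\dots,b_{n-1}),(b_1,\dots,b_n)\bigr)\,db_1\cdots db_n.
\]
Since the potential is non-negative, $P_s$ is below the free heat kernel. So the integrand is at most $\prod_i\varphi(b_i-b_{i-1})$. Also, with $E:=t^{2/3}((n-2)\kappa-2an)$, Lemma \ref{spectrum} gives
\[
P_1(x,y)\le\|P_\eps(x,\cdot)\|_2\,\bigl\|e^{-(1-2\eps)\mathcal H_t}\bigr\|\,\|P_\eps(\cdot,y)\|_2\le(4\pi\eps)^{-n/2}e^{-(1-2\eps)E}.
\]
We may assume that $a$ is so small that $E>0$. Multiply the first bound raised to the power $\eps$ by the second bound raised to the power $1-\eps$, and integrate. We get $J\le C_{n,\eps}e^{-(1-3\eps)E}$. By \eqref{runs} and $\alpha\to\infty$,
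\[
\liminf\frac{-\alpha^{-1}\log p_F-t^2/2}{t^{2/3}}\ge(1-3\eps)\Bigl(\frac{n-2}n\kappa-2a\Bigr).
\]
Letting $a,\eps\to0$ and $n\to\infty$ proves one half of \eqref{goal}.

{\bf (2)} \emph{The lower bound for $p_F$.} Let $\delta:=(\pi^2/(3t))^{1/3}$, so that $\delta\to0$ and
\begin{equation}\label{delta}
t\delta+\frac{\pi^2}{6\delta^2}=\kappa t^{2/3}.
\end{equation}
Write $Y_j=\sqrt k\,(W(j/k)-W((j-1)/k))$, where $W$ is a standard Brownian motion on $[0,\alpha]$. Let $\nu=\lfloor(\alpha-2)/n\rfloor$ and $m=n\nu+1$, so that $1\le\alpha-m\le n+1$. Let $\mathcal E$ be the set of continuous paths $B$ on $[0,\alpha]$ such that
\begin{enumerate}
\item[(a)] $|B(i)|\le\delta/8$ for $i=1,\dots,m$;
\item[(b)] $|B(u)|<\delta/4$ for $u\in[0,1]\cup[m,\alpha]$;
\item[(c)] for each $0\le l<\nu$ and $s\in[0,1]$, the $n$ numbers $B(i+s)+i\delta$, where $ln<i\le(l+1)n$, increase with $i$ and lie between $(ln+\frac12)\delta$ and $((l+1)n+\frac12)\delta$.
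\end{enumerate}
Suppose that $B(u):=W(u)-(t+\delta)u$ belongs to $\mathcal E$. By (b) and (c), $B(u+1)+\delta\ge B(u)$ for all $u\in[0,\alpha-1]$, that is, $W(u+1)-W(u)\ge t$. For a window that wraps around the cycle, $u\in[\alpha-1,\alpha]$, and (b) gives
\[
W(\alpha)-W(u)+W(u+1-\alpha)\ge t+\delta-3\delta/4.
\]
So all $S_i\ge t\sqrt k$, and the product in \eqref{int} is at least $\Phi(t)^N\ge e^{-2\alpha\log L}$. By the Cameron--Martin formula and $|B(\alpha)|<\delta/4$,
\begin{equation}\label{CM}
p_F\ge\exp\Bigl(-2\alpha\log L-\frac{\alpha(t+\delta)^2}2-\frac{(t+\delta)\delta}4\Bigr)\pr(\mathcal E),
\end{equation}
where $\pr(\mathcal E)$ is the Wiener measure of $\mathcal E$.

Given the values $B(1),\dots,B(m)$, the unit pieces of the path are independent bridges. So $\pr(\mathcal E)$ is the integral, over the range (a), of a product of killed transition densities and one survival probability. Rescale space by $1/\delta$, which turns a unit of time into $\delta^{-2}$. Each of the $\nu$ groups in (c) then consists of $n$ non-colliding particles in an interval of length $n$. By (a), their initial and final positions lie in a fixed compact subset of the simplex. By \eqref{kernel}, each group contributes at least $c_n\delta^{-n}e^{-E_n(n)/\delta^2}$.

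The pieces in (b) concern one particle in an interval of length $1/2$, and $E_1(1/2)=2\pi^2$. The piece on $[0,1]$ contributes at least $c\,\delta^{-1}e^{-2\pi^2/\delta^2}$, and the piece on $[m,\alpha]$ at least $c\,e^{-2\pi^2(n+1)/\delta^2}$. The range (a) has volume $(\delta/4)^m$, so the powers of $\delta$ cancel. Therefore
\[
-\log\pr(\mathcal E)\le O_n(\alpha)+\frac{\nu E_n(n)+2\pi^2(n+2)}{\delta^2}
\le\frac{\alpha\pi^2}{6\delta^2}\bigl(1+O(1/n)+o(1)\bigr),
\]
by \eqref{En} and $\alpha\to\infty$. Together with \eqref{delta} and \eqref{CM}, this yields
\[
-\alpha^{-1}\log p_F\le t^2/2+\bigl(\kappa+O(1/n)+o(1)\bigr)t^{2/3}.
\]
Letting $n\to\infty$ completes the proof of \eqref{goal}.
\end{proof}

Comparing Theorem \ref{gauss} with Lemma \ref{fatbound}, we see that Conjecture (B) fails by a wide margin.

\begin{Corollary}
For all large $k$ and all $N\ge k\log k$,
\[
p_{\rm Gauss}\le p_{\rm fat}\,\exp\Bigl(-\frac{2N}k(\log k)^{1/3}\Bigr).
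\]
\end{Corollary}

\section{$\ex[Z^2]$ and the likely number of local maxima}

\begin{Theorem}
For all large $k$, all $N\ge k$ and all continuous $F$,
\[
\ex[Z^2]\le\exp\bigl(Nk^{31}2^{-k}\bigr)\,\ex^2[Z].
\]
Consequently, if $\eps>0$ is fixed, $N\to\infty$ and $k\ge(1+\eps)\log_2N$, then $Z/\ex[Z]\to1$ in probability, uniformly in $F$.
\end{Theorem}

\begin{proof}
We claim that $p(I)\ge k^{-4}$ for every arc $I$ of at most $k$ loci. If $N\le2k$, then $r\le3$, and $p(I)\ge p_F\ge k^{-4}$ by Theorem \ref{universal}. If $N>2k$, the formula \eqref{int} for $p(I)$ involves at most $2k-1$ consecutive sites. So $p(I)$ has the same value as on the cycle of length $2k$, and the claim follows again.

Divide the loci into $\lceil\alpha\rceil$ arcs, with lengths between $\lfloor k/2\rfloor$ and $k$. Let $\eta$ and $\eta'$ be independent, uniformly random genomes, and let $\chi_l$ be the indicator that the $l$-th arc meets $A(\eta,\eta')$. By Lemma \ref{formula} and the claim, $p(A)\ge\prod_lk^{-4\chi_l}$. So, by Lemma \ref{pairs},
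\[
\frac{\ex[Z^2]}{\ex^2[Z]}\le\ex\prod_lk^{4\chi_l}.
\]
The bits of $\eta\oplus\eta'$ are independent and uniform, and each of them affects at most seven of the $\chi_l$. An arc meets fewer than $2k$ stretches, and a stretch is close with probability at most $k^22^{-k}$. Hence $\pr(\chi_l=1)\le2k^32^{-k}$. Applying \eqref{Finner} with $b=7$, we conclude that
\[
\ex\prod_lk^{4\chi_l}\le\bigl(1+2k^{31}2^{-k}\bigr)^{\lceil\alpha\rceil/7}\le\exp\bigl(Nk^{31}2^{-k}\bigr).
\]
If $k\ge(1+\eps)\log_2N$, the last exponent is at most $k^{31}2^{-k\eps/(1+\eps)}\to0$. Chebyshev's inequality finishes the proof.
\end{proof}

\end{document}
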